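\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\QEDA}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\proof}{\noindent\textbf{\textit{Proof:}} }
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}{\hat{x}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hyp}[1]{\textup{\textbf{(H#1)}}}

\begin{document}

\title{Nonlinear stability of flocks with undamped modes\\ in two and more dimensions}
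\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flocks of self-propelled particles that interact through a radial potential. Carrillo, Huang and Martin showed that a planar flock inherits the stability of its spatial configuration, provided that no vibration mode is orthogonal to the direction of travel. We prove nonlinear stability in the presence of such undamped modes. The result covers planar flocks with one undamped vibration, three-dimensional flocks under two non-degeneracy conditions, and flocks in any dimension under an explicit inequality. Perturbations of size $\eps$ decay at least like $\eps(1+\eps^2t)^{-1/2}$, and the exponent is optimal. We also construct a planar flock with two undamped vibrations that is nonlinearly unstable, although its configuration is a non-degenerate local minimizer of the interaction energy.
\end{abstract}

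\section{Introduction}

Groups of animals or robots often travel with a common velocity while keeping their shape. Such motion already appears in models without any alignment force, where each agent tends to a preferred speed and is attracted or repelled by the others \cite{LRC,DCBC}. For $N$ particles in $\rr^d$, $d\ge2$, and a potential $W(x)=U(|x|)$, the standard model of this kind is
\begin{equation}\label{micro}
\dot x_i=v_i,\qquad \dot v_i=(\alpha-\beta|v_i|^2)v_i-\sum_{j\ne i}\nabla W(x_i-x_j),\qquad \alpha,\beta>0.
\end{equation}

\begin{definition}
A flock is a solution of \eqref{micro} of the form $x_i=\hx_i+tm_0$, $v_i=m_0$, where $|m_0|=\sqrt{\alpha/\beta}$.
\end{definition}

The possible shapes $\hx$ are the equilibria of the first-order model
\begin{equation}\label{aggregation}
\dot x=-\nabla E(x),\qquad E(x)=\sum_{i<j}W(x_i-x_j),
\end{equation}
and one would like to know when stability passes from \eqref{aggregation} to \eqref{micro}.

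Albi, Balagu\'e, Carrillo and von Brecht \cite{ABCV} compared the spectra of the two linearizations. Carrillo, Huang and Martin \cite{CHM} then proved that, for $d=2$, the family of flocks built on a non-degenerate stable equilibrium attracts small perturbations exponentially. Their proof uses normal hyperbolicity and needs a further hypothesis, \hyp5: no vibration mode of $\hx$ may displace every particle orthogonally to $m_0$. The reason is that linearized friction acts only along $m_0$.

Two situations lie outside that theory. First, \hyp5 can fail, even for every direction of travel. We shall see that this happens for a square flock of the Log-Newtonian potential considered in \cite{CHM}. Second, for $d\ge3$ a flock can spin about its direction of travel, and this motion is never linearly damped.

The closest result we know of for undamped modes is due to Popovici \cite{Pop}. It gives stability, with decay like $t^{-1/2}$, for the quadratic potential in the plane, whose flocks are concentrated at one point. The same paper exhibits helical solutions that prevent asymptotic stability for this potential in $\rr^3$. Rotating states of the quadratic model are treated in \cite{KMP}, and cohesion of swarms in \cite{MP}.

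Our main theorem addresses both situations, for flocks of full spatial extent, general potentials and all $\alpha,\beta>0$. It contains the theorem of \cite{CHM}. In the plane it allows one undamped vibration, and a counterexample shows that two cannot be allowed. In three dimensions it shows that the \emph{family} of flocks is asymptotically stable, while most perturbed flocks keep turning and approach no single member of the family.

The proof avoids normal forms and non-resonance conditions. The natural energy is not monotone, but its possible gain is of fourth order. We show that over a long time interval this gain is outweighed by a loss of the same order, once the energy is multiplied by a suitable function of the direction of travel.

Section 2 contains the hypotheses, the coordinates and the statements. Section 3 treats the linearized system, and Section 4 proves stability and the optimality of the rate. Section 5 gives examples and constructs the unstable flock.

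\section{Main Result}

Vectors $b\in\rr^d$ and $d\times d$ matrices $A$ act on $h\in(\rr^d)^N$ particle by particle. Thus $b+Ah=(b+Ah_i)_i$ and $b\cdot h=(b\cdot h_i)_i\in\rr^N$. For $\phi\in\rr^N$ we put $\phi\otimes b=(\phi_ib)_i$. A bar denotes the average over the particles, and $\scal{\cdot}{\cdot}$ is the Euclidean product of $\rr^N$ or $\rr^{dN}$. The constants $c,C>0$ may depend on $W,\hx,\alpha,\beta$.

Fix a configuration $\hx$ with $\sum_i\hx_i=0$, near which $E$ is of class $C^3$. Let $K=\operatorname{Hess}E(\hx)$, and let $\cR=\{b+A\hx: b\in\rr^d,\ A^T=-A\}$ be the space of infinitesimal rigid motions.

\begin{assumption}
The configuration $\hx$ satisfies:
\begin{itemize}
\item \hyp1 $\nabla E(\hx)=0$.
\item \hyp2 $\ker K=\cR$.
\item \hyp3 $K$ is positive definite on $\cR^\perp$.
\item \hyp4 The points $\hx_i$ span $\rr^d$.
\end{itemize}
\end{assumption}

For $d=2$ these are the first four hypotheses of \cite{CHM}. The associated family of flocks is
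\[
\mathcal Z_F=\{(b+R\hx,\,1_N\otimes m_0):\ b\in\rr^d,\ R\in SO(d),\ |m_0|^2=\alpha/\beta\}.
\]
We call $R^Tm_0/|m_0|\in\mathbb S^{d-1}$ the \emph{heading} of a flock, and we write $D(t)$ for the distance from $(x(t),v(t))$ to $\mathcal Z_F$. Dividing lengths by $\sqrt{\alpha/\beta}$ changes neither $K$ nor any hypothesis of this paper, so from now on $\alpha=\beta$.

The following coordinates combine the use of the mean velocity, as in \cite{CHM,Pop}, with Eckart's frame from molecular mechanics \cite{Eck}.

\begin{definition}
For $(x,v)$ near $\mathcal Z_F$, set $\ell=\bar v/|\bar v|$ and write
\[
x=\bar x+R(\hx+y),\qquad v=R(n+w),\qquad n=R^T\ell,
\]
with $R\in SO(d)$ and $y\in\cR^\perp$ small. We put $z=(y,w)$, $\rho=|z|$, and
\[
u_i=n\cdot w_i,\qquad q_i=|w_i|^2,\qquad \sigma_i=|v_i|^2-1=2u_i+q_i .
\]
\end{definition}

By \hyp4 and the tubular neighbourhood theorem, $R$ and $y$ are unique and depend smoothly on $x$. The size $\rho$ is comparable to $D$. Since $\bar w=\bar u\,n$, the vector $z$ lies in
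\[
X_n=\{(y,w)\in\cR^\perp\times\rr^{dN}:P_n\bar w=0\},\qquad P_n=I-nn^T .
\]
We shall use the orthogonal decomposition $w=\bar w+A_0\hx+\Pi w$, where $A_0$ is skew and $\Pi$ is the projection onto $\cR^\perp$.

\begin{Lemma}\label{lem-coord}
In these coordinates \eqref{micro} yields the closed system
\begin{equation}\label{reduced}
\begin{gathered}
\dot n=-An+f,\qquad \dot y=w-\bar w-A(\hx+y),\\
\dot w_i=-Aw_i-f-\alpha\sigma_i(n+w_i)-\nabla_iE(\hx+y),
\end{gathered}
\end{equation}
where $A=R^T\dot R=A_0+O(\rho^2)$ and $f=R^T\dot\ell=O(|\sigma|\rho)$ are smooth functions of $(n,z)$. The energy $L=\frac12|w|^2+E(\hx+y)-E(\hx)$ is comparable to $\rho^2$, and
\begin{align}
\dot L&=-\frac\alpha2\scal{\sigma}{\sigma+q}\le-\frac\alpha4|\sigma|^2+CL^2,\label{energy}\\
\ddt\bar u&=-\alpha\bar\sigma+O(|\sigma|\rho),\label{momentum}\\
\ddt\big(n\cdot(\hx+y)\big)&=u-\bar u+O(|\sigma|\rho).\label{kinematic}
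\end{align}
\end{Lemma}
\proof
Differentiating the definitions gives \eqref{reduced}. The condition $\dot y\perp\cR$ determines $A$, because $A\mapsto A\hx$ is injective. The interaction forces sum to zero, so $\ddt\bar v=-\frac\alpha N\sum_i\sigma_iv_i$. As $|\bar v|=1+\bar u$, the component of this identity along $\ell$ is \eqref{momentum}. Its orthogonal component gives
\[
f=-\frac{\alpha}{N(1+\bar u)}\sum_i\sigma_iP_nw_i .
\]
Identity \eqref{kinematic} follows from $n\cdot(\hx_i+y_i)=\ell\cdot(x_i-\bar x)$. Finally, $\sum_iw_i\cdot f=0$ and $\ddt E(x)=\scal{\nabla E(\hx+y)}{w}$. Hence $\dot L=-\alpha\scal{\sigma}{u+q}$, which is \eqref{energy}. The comparison of $L$ with $\rho^2$ follows from \hyp1 and \hyp3.
\QEDA

We now describe the motions that linearized friction does not affect.

\begin{definition}
Let $V_n$ be the span of the eigenvectors $h$ of $K$ that have a positive eigenvalue and satisfy $n\cdot h=0$, and put $\nu(n)=\dim V_n$. Let $\mathcal S_n=\{A\hx:A^T=-A,\ An=0\}$ and
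\[
X_n^c=V_n\times(V_n\oplus\mathcal S_n).
\]
The undamped part $z^c$ of $z\in X_n$ is its orthogonal projection onto $X_n^c$. An undamped motion with heading $n$ is a function $p(t)=p_0+\dot h(t)$, where $p_0\in\mathcal S_n$, $h(t)\in V_n$ and $\ddot h+Kh=0$.
\end{definition}

For a flock with heading $n_0$, hypothesis \hyp5 of \cite{CHM} says that $\nu(n_0)=0$. The space of spins $\mathcal S_n$ is trivial exactly when $d=2$.

Given $n$, we split each $\phi\in\rr^N$ orthogonally as
\begin{equation}\label{split}
\phi=\phi^0+\phi^1+\phi^2,\qquad \phi^0\in\rr1_N,\quad \phi^1\in\{b\cdot\hx:b\perp n\},
\end{equation}
with $\phi^2$ orthogonal to both spaces. Below, these superscripts are used only on the letters $Q$ and $\Sigma$. We denote the time average over $[0,T]$ by $[\,\cdot\,]_T$ and its limit as $T\to\infty$ by $[\,\cdot\,]$. A \emph{principal axis} is a line spanned by an eigenvector of $S=\sum_i\hx_i\hx_i^T$.

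\begin{assumption}
For the flock with heading $n_0$, one of the following holds.
\begin{itemize}
\item \hyp{5a} $d=2$ and $\nu(n_0)\le1$. If $\nu$ vanishes nowhere on $\mathbb S^1$, then $\nu\equiv1$.
\item \hyp{5b} $d=3$, $\nu\equiv0$, and there is no principal axis from which all particles have the same distance.
\item \hyp{5c} $d\ge2$ is arbitrary. For every heading and every non-zero undamped motion $p$ with that heading, $Q=(|p_i|^2)_i$ satisfies
\[
\big[\,|Q-Q^0|^2\,\big]<9\,\big|[Q^2]\big|^2 .
\]
\end{itemize}
\end{assumption}

These conditions involve only $\hx$ and $K$. They do not restrict $\alpha$, $\beta$ or the higher derivatives of $W$.

\begin{theorem}\label{theo-main}
Assume \hyp1--\hyp4, and let $z^*\in\mathcal Z_F$ be a flock satisfying \hyp{5a}, \hyp{5b} or \hyp{5c}. Every solution of \eqref{micro} that starts sufficiently near $z^*$ exists for all $t\ge0$, and there is a velocity $m_\infty$ with $|m_\infty|^2=\alpha/\beta$ such that
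\begin{equation}\label{decay}
D(t)+\max_i|v_i(t)-m_\infty|\le\frac{C\,D(0)}{\sqrt{1+D(0)^2\,t}} .
\end{equation}
Under \hyp{5a}, if $\nu$ vanishes somewhere, then $x-\bar x$ converges to a rotation of $\hx$. If moreover $\nu(n_0)=0$, all these convergences are exponential.
\end{theorem}

The last sentence is the theorem of \cite{CHM}. Our other two results show that neither the rate nor the bound $\nu\le1$ can be improved.

\begin{theorem}\label{theo-sharp}
In the setting of Theorem \ref{theo-main}, suppose that $\nu$ is constant, and that $d\ge3$ or $\nu\ge1$. There are $c,C>0$ such that every solution starting sufficiently near $z^*$ with $|z^c(0)|>C|z(0)|^2$ satisfies $D(t)\ge c\,t^{-1/2}$ for large $t$. If $\nu\equiv0$, then for these solutions $x-\bar x$ has no limit.
\end{theorem}

\begin{theorem}\label{theo-unstable}
For all $\alpha,\beta>0$ there are a smooth radial potential, a configuration of nine distinct points in $\rr^2$ satisfying \hyp1--\hyp4, and a flock $z^*$ with $\nu(n_0)=2$ that is unstable in the following sense. For some $r>0$, there are solutions starting arbitrarily near $z^*$ with $\sup_tD(t)\ge r$.
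\end{theorem}

\section{The Reduced Dynamics and its Linearization}

By Lemma \ref{lem-coord},
\begin{equation}\label{lin}
\dot n=O(\rho),\qquad \dot z=F_nz+O(\rho^2)=Fz+O(|\sigma|+\rho^2),
\end{equation}
where
\[
Fz=(\Pi w,-Ky),\qquad F_nz=Fz-2\alpha\big(0,(n\cdot w)\otimes n\big).
\]
For the norm $\|z\|^2=\scal{y}{Ky}+|w|^2$, the operator $F$ is skew and $F_n-F$ is symmetric. Both preserve $X_n$. Since $V_n$ is $K$-invariant, $z\mapsto z^c$ is an orthogonal projection for this norm too.

Let $y_\lambda,w_\lambda$ be the components of $y,w$ in the eigenspace of $K$ with eigenvalue $\lambda>0$. The velocity component of the free evolution $e^{tF}z$ is
\begin{equation}\label{free}
\tilde w(t)=\bar w+A_0\hx+\sum_\lambda\big(w_\lambda\cos\sqrt\lambda t-\sqrt\lambda\,y_\lambda\sin\sqrt\lambda t\big).
\end{equation}
The spectral part of the next lemma follows an argument of \cite{ABCV,CHM}.

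\begin{Lemma}\label{lem-spec}
A vector $z\in X_n$ lies in $X_n^c$ if and only if $n\cdot\tilde w\equiv0$. The orthogonal complement $X^s_n$ of $X_n^c$ in $X_n$ is invariant under $F_n$, and the eigenvalues of $F_n$ on $X_n^s$ have negative real part. The function $\nu$ is upper semicontinuous. For $d=2$, the set $\mathcal E=\{\nu\ge1\}$ is finite or equal to $\mathbb S^1$.
\end{Lemma}
\proof
The functions of $t$ in \eqref{free} are linearly independent. Thus $n\cdot\tilde w\equiv0$ means that $n\cdot w_\lambda=n\cdot y_\lambda=0$ for all $\lambda$ and $n\cdot(\bar w+A_0\hx)=0$. By \hyp4, the last condition means $\bar w=0$ and $A_0n=0$. This proves the first claim.

On $X^c_n$ we have $F_n=F=-F_n^*$, so $X_n^s$ is invariant. A complex eigenvector of $F_n$ with eigenvalue $\mu$ satisfies $\re\mu\,\|z\|^2=-2\alpha|n\cdot w|^2$. If $\re\mu=0$, it is an eigenvector of $F$ with $n\cdot w=0$, and its real and imaginary parts lie in $X_n^c$.

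By the first claim and the Cayley--Hamilton theorem, $X_n^c$ is the kernel of a matrix depending polynomially on $n$. Its dimension is $2\nu(n)+\binom{d-1}2$. Hence the sets $\{\nu\ge k\}$ are algebraic, which gives the remaining claims.
\QEDA

\begin{Lemma}\label{lem-damped}
Suppose that $\nu$ is constant near a compact set $\Gamma\subset\mathbb S^{d-1}$. There are $\kappa,C_1>0$ and a function $H(n,z)$ comparable to $|z-z^c|$ such that, while $n\in\Gamma$ and $\rho$ is small,
\[
\dot H\le-\kappa H+C_1L\quad\text{where }H>0,\qquad \Big|\ddt\|z^c\|\Big|\le C_1L\quad\text{a.e.}
\]
In particular, if $d=2$ and $\nu(n_*)=0$, solutions with $(n,z)(0)$ near $(n_*,0)$ satisfy $\rho(t)\le Ce^{-ct}\rho(0)$ and $\int_0^\infty|\dot n|\le C\rho(0)$.
\end{Lemma}
\proof
The dimensions are constant, so the projection $\pi_n$ onto $X_n^s$ is smooth in $n$. Put $H^2=\int_0^\infty\|e^{sF_n}\pi_nz\|^2\,\dd s$. Lemma \ref{lem-spec} and \eqref{lin} give
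\[
\ddt H^2=-\|\pi_nz\|^2+O(H\rho^2),\qquad \ddt z^c=Fz^c+O(\rho^2),
\]
and both inequalities follow. In the last case $H$ is comparable to $\rho$, so $\dot H\le-\kappa H/2$ while $n$ is near $n_*$. Since $\dot n=O(\rho)$, the heading then stays near $n_*$ for all time.
\QEDA

Near a heading where $\nu$ jumps there is no uniform spectral gap. Some components of $z$ are nevertheless controlled by the dissipation, uniformly in $n$. The proof compares damped and free motion, as is usual in stabilization theory \cite{Har}.

\begin{Lemma}\label{lem-obs}
On every time interval $I$ of length one on which $\rho$ is small,
\[
\sup_I\big(|\sigma|+|An|+|\dot n|+|n\cdot y|\big)\le C\vartheta,\qquad \vartheta=\|\sigma\|_{L^2(I)}+\sup_I\rho^2 .
\]
\end{Lemma}
\proof
Fix a time in $I$ and take it as the origin. By \eqref{lin} and Duhamel's formula, $|z(t)-e^{tF}z(0)|\le C\vartheta$ on $I$. Also $n(0)\cdot w(t)=\frac12\sigma(t)+O(\sup_I\rho^2)$. Hence $\|n(0)\cdot\tilde w\|_{L^2(I)}\le C\vartheta$.

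The functions of $t$ in \eqref{free} do not depend on $n$, and they are linearly independent, uniformly over unit intervals containing $0$. So at time $0$ each of $n\cdot y_\lambda$, $n\cdot w_\lambda$ and $n\cdot(\bar w+A_0\hx)=\bar u-(A_0n)\cdot\hx$ is $O(\vartheta)$. This bounds $n\cdot y$ and $u$, and by \hyp4 also $A_0n$. The bounds on $\sigma$, $An$ and $\dot n$ follow from Lemma \ref{lem-coord}.
\QEDA

\section{Proof of the main result}

We work with the weighted energy $\cL=e^{g(n)}L$. The function $g\in C^1(\mathbb S^{d-1})$ and a compact set of headings $\Gamma$ are chosen as follows.

Under \hyp{5a}, whenever $\nu(n)=1$ write $V_n=\rr\,\phi\otimes n^\perp$ with $|\phi|=1$, where $n^\perp$ is $n$ rotated by $\pi/2$. We require
\begin{equation}\label{weight2}
\nabla g(n)\cdot n^\perp=3\alpha\sum_i\phi_i^2\;n^\perp\cdot\hx_i\qquad\text{for }n\in\Gamma\cap\mathcal E .
\end{equation}
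If $\mathcal E$ is finite, let $\Gamma$ be a closed arc centred at $n_0$ with $\Gamma\cap\mathcal E\subset\{n_0\}$. Then \eqref{weight2} concerns at most one point. If $\mathcal E=\mathbb S^1$, let $\Gamma=\mathbb S^1$. The right-hand side of \eqref{weight2} is then continuous and odd under $n\mapsto-n$, so it has a primitive on the circle.

Under \hyp{5b}, let $\Gamma=\mathbb S^2$, $\mathcal I(n)=\tr S-n\cdot Sn$, and
\begin{equation}\label{weight3}
g(n)=-\log\mathcal I(n)+\frac{2\alpha}{\tr S}\sum_i\Big(|\hx_i|^2\,n\cdot\hx_i-\frac13(n\cdot\hx_i)^3\Big).
\end{equation}

Under \hyp{5c}, let $\Gamma=\mathbb S^{d-1}$ and $g=0$.

\begin{Lemma}\label{lem-step}
There is an integer $T\ge1$ such that $\cL(T)\le\cL(0)-\cL(0)^2$ whenever $n(0)\in\Gamma$ and $\rho(0)$ is small enough.
\end{Lemma}
\proof
Fix $T$, and suppose that the inequality fails along a sequence of solutions with $n(0)\in\Gamma$ and $L(0)=\eps^2\to0$. We show that $T$ is then bounded. All constants in this proof are independent of $T$, and $\approx$ denotes equality up to $CT^{-1/2}$.

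\smallskip
\underline{Step 1: a priori bounds.} By \eqref{energy}, $L\le2\eps^2$ on $[0,T]$ for small $\eps$. Write $\|\sigma\|_2$ for the norm in $L^2(0,T)$. Lemma \ref{lem-obs} and the Cauchy--Schwarz inequality give $\int_0^T|\dot n|\le C(\sqrt T\|\sigma\|_2+T\eps^2)$. Integrating
\begin{equation}\label{weighted}
\dot\cL=e^{g(n)}\Big(-\frac\alpha2\scal{\sigma}{\sigma+q}+L\,\nabla g(n)\cdot\dot n\Big),
\end{equation}
we obtain $-C\eps^4\le-c\|\sigma\|_2^2+C\sqrt T\eps^2\|\sigma\|_2+CT\eps^4$. With Lemma \ref{lem-obs}, this yields
\begin{equation}\label{apriori}
\begin{gathered}
\|\sigma\|_2\le C\sqrt T\eps^2,\qquad \int_0^T|\dot n|\le CT\eps^2,\\
\sup_{[0,T]}\big(|\sigma|+|An|+|n\cdot y|\big)\le C\sqrt T\eps^2 .
\end{gathered}
\end{equation}

\smallskip
\underline{Step 2: passage to the limit.} Along a subsequence, the heading converges uniformly to a constant, again called $n\in\Gamma$. By \eqref{lin} and \eqref{apriori}, $z/\eps$ converges uniformly to a free evolution in $X_n$ whose velocity component $p$ satisfies $n\cdot p\equiv0$. Thus $p$ is an undamped motion, by Lemma \ref{lem-spec}. The limit belongs to the compact set
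\[
\mathcal K=\{(n,z):n\in\Gamma,\ z\in X_n^c,\ \|z\|^2=2\},
\]
and $L/\eps^2\to1$ uniformly.

The limit $Q=(|p_i|^2)_i$ of $q/\eps^2$ is a trigonometric polynomial. Its coefficients are bounded and continuous on $\mathcal K$, and its frequencies lie in a fixed finite set. Therefore averages over $[0,T]$ of linear or quadratic expressions in $Q$ differ from their limits by $O(1/T)$, and these limits are continuous on $\mathcal K$.

We may also assume that
\[
\frac{\sigma}{\eps^2}\rightharpoonup\Sigma\ \text{ in }L^2(0,T),\qquad \frac{n(T)-n(0)}{T\eps^2}\to b\perp n,\qquad [\,|\Sigma|^2]_T+|b|\le C .
\]
Then $u/\eps^2\rightharpoonup\frac12(\Sigma-Q)$. Integrate \eqref{weighted} and divide by $T\eps^4$. Since $\dot n/\eps^2$ is bounded in $L^1$ and the $L^2$ norm is weakly lower semicontinuous,
\begin{equation}\label{upper}
\mathcal D:=[\scal{\Sigma}{\Sigma+Q}]_T-\frac2\alpha\nabla g(n)\cdot b\le\frac CT .
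\end{equation}
It suffices to prove that $\mathcal D\ge c-CT^{-1/2}$.

\smallskip
\underline{Step 3: constraints on $\Sigma$.} We use the splitting \eqref{split}, and put $\varsigma=[\Sigma^1]_T$ and $\Var Q^k=\big[\,|Q^k-[Q^k]|^2\big]$. Integrate \eqref{kinematic} and divide by $T\eps^2$. By \eqref{apriori}, the term $n\cdot y$ contributes $O(T^{-1/2})$, so
\begin{equation}\label{means}
[\Sigma^2]_T\approx[Q^2],\qquad 2\,b\cdot\hx\approx\varsigma-[Q^1].
\end{equation}

By \eqref{momentum} and \eqref{apriori}, $\bar u/\eps^2$ converges uniformly along a subsequence. In the limit, $\dot\Sigma^0+2\alpha\Sigma^0=\dot Q^0$ with $|\Sigma^0(0)|\le C\sqrt T$. Writing $Q^0=\sum_\omega\hat Q_\omega e^{i\omega t}$, we find
\[
\Sigma^0=\sum_\omega\frac{i\omega}{i\omega+2\alpha}\hat Q_\omega e^{i\omega t}+O(\sqrt T)\,e^{-2\alpha t}.
\]
Hence, for some $c_0>0$,
\[
[\scal{\Sigma^0}{\Sigma^0+Q^0}]_T\ge[\scal{\Sigma^0}{Q^0}]_T\approx\sum_\omega\frac{\omega^2|\hat Q_\omega|^2}{\omega^2+4\alpha^2}\ge c_0\Var Q^0 .
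\]

In the other two components we separate the time average from the oscillating part. To the latter we apply $\scal{a}{a+a'}\ge-\frac14|a'|^2$. Together with \eqref{means}, this gives $\mathcal D\ge\mathcal B-CT^{-1/2}$, where
\begin{multline}\label{B}
\mathcal B=c_0\Var Q^0-\frac14\Var Q^1-\frac14\Var Q^2+2\big|[Q^2]\big|^2\\
+\scal{\varsigma}{\varsigma+[Q^1]}-\frac2\alpha\nabla g(n)\cdot b .
\end{multline}
It remains to bound $\mathcal B$ from below under each hypothesis.

\smallskip
\underline{Case \hyp{5a}.} Since $p\ne0$, we have $n\in\Gamma\cap\mathcal E$ and $p=\sqrt2\cos(\omega t+\varphi)\,\phi\otimes n^\perp$ with $\omega>0$. Thus $[Q]=(\phi_i^2)_i$ and $\Var Q^k=\frac12|[Q^k]|^2$. By \eqref{weight2} and \eqref{means}, $\frac2\alpha\nabla g\cdot b\approx3\scal{[Q^1]}{\varsigma-[Q^1]}$. Completing the square, and using $|[Q^0]|^2=1/N$, we get
\[
\mathcal B\approx\frac{c_0}{2N}+\frac{15}8\Big(\big|[Q^1]\big|^2+\big|[Q^2]\big|^2\Big)+\big|\varsigma-[Q^1]\big|^2\ge\frac{c_0}{2N}.
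\]

\smallskip
\underline{Case \hyp{5b}.} Now $p_i=\omega\,n\times\hx_i$ with $\omega^2\mathcal I(n)=2$, and $Q_i=\omega^2|P_n\hx_i|^2$ is constant in time. We need one more constraint, which comes from the angular momentum.

Before the passage to the limit, write $A=\Omega\times{}$ and put
\[
j=R^T\sum_i(x_i-\bar x)\times v_i=\sum_i(\hx_i+y_i)\times w_i=(\tr S-S)\Omega+O(\rho^2).
\]
Central forces exert no total torque, so
\begin{equation}\label{torque}
\ddt j=-\Omega\times j+\alpha\,n\times\sum_i\sigma_i\hx_i+O(|\sigma|\rho),\qquad \ddt(j\cdot n)=O(|\sigma|\rho).
\end{equation}
By \eqref{apriori}, $|\Omega\times n|\le C\sqrt T\eps^2$, and hence
\[
j=\frac{j\cdot n}{\mathcal I(n)}(\tr S-S)n+O(\sqrt T\eps^2).
\]
The first term on the right varies by $o(\eps^2)$ on $[0,T]$. Therefore $|j(T)-j(0)|\le C\sqrt T\eps^2$. Integrate the first identity of \eqref{torque}, divide by $T\eps^2$, and use $\Omega/\eps\to\omega n$. The result is
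\begin{equation}\label{balance}
P_n\Big(\omega^2Sn+\alpha\sum_i\varsigma_i\hx_i\Big)\approx0 .
\end{equation}

Put $\gamma=\mathcal I(n)/\tr S\in(0,1]$. From \eqref{weight3}, \eqref{balance} and \eqref{means},
\[
\frac2\alpha\nabla g\cdot b=\frac{2\omega^2}\alpha\,b\cdot Sn+2\gamma\scal{Q}{b\cdot\hx}\approx\scal{\gamma Q^1-\varsigma}{\varsigma-Q^1}.
\]
Consequently
\[
\mathcal B\approx2|Q^2|^2+2|\varsigma|^2+\gamma\scal{Q^1}{Q^1-\varsigma}\ge\frac\gamma2|Q-Q^0|^2+|\varsigma|^2 .
\]
Using \eqref{balance} again, $\mathcal B\ge c\,(|Q-Q^0|^2+|P_nSn|^2)-CT^{-1/2}$. The bracket vanishes only if $n$ spans a principal axis from which all particles are equidistant. This is excluded, so the bracket has a positive minimum on $\mathbb S^2$.

\smallskip
\underline{Case \hyp{5c}.} Here $g=0$, and $\scal{\varsigma}{\varsigma+[Q^1]}\ge-\frac14|[Q^1]|^2$. Hence
\[
4\mathcal B\ge9\big|[Q^2]\big|^2-\big[\,|Q-Q^0|^2\big].
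\]
By hypothesis, the right-hand side has a positive minimum on $\mathcal K$.

\smallskip
In every case \eqref{upper} gives $c\le CT^{-1/2}$, which is false for large $T$.
\QEDA

\noindent\textbf{\textit{Proof of Theorem \ref{theo-main}:}}
Assume $D(0)>0$ and put $\varrho(t)=(D(0)^{-2}+t)^{-1/2}$. As long as the heading stays in $\Gamma$, Lemma \ref{lem-step} can be iterated, and it gives $1/\cL(kT)\ge1/\cL(0)+k$. Using \eqref{energy} at intermediate times, we get $\rho\le C\varrho$.

The heading could leave $\Gamma$ only under \hyp{5a} with $\mathcal E$ finite. In that case, choose headings $n_\pm$ in the interior of $\Gamma$, one on each side of $n_0$. They satisfy $\nu(n_\pm)=0$. If the heading reaches one of them, then $\rho\le CD(0)$ at the first such time. By Lemma \ref{lem-damped}, the heading stays within $CD(0)$ of that point from then on. Thus it never leaves $\Gamma$, the solution is global, and $\rho\le C\varrho$ for all $t\ge0$.

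By \eqref{energy}, $\int_t^\infty|\sigma|^2\le C\varrho(t)^2$. Consider an interval $[t,t']$ on which $\varrho$ decreases by a factor of two. There $\int\rho^2\le C$, so
\[
\int_t^{t'}|\dot\ell|\le C\int_t^{t'}|\sigma|\rho\le C\varrho(t).
\]
Summing over successive such intervals shows that $\ell$ has a limit $m_\infty$, with $|\ell(t)-m_\infty|\le C\varrho(t)$. Since $|v_i-\ell|\le\rho$, this proves \eqref{decay}.

Finally, assume \hyp{5a} with $\mathcal E$ finite. The limit set of $n(t)$ is connected. If it contains a point outside $\mathcal E$, then $n$ converges by Lemma \ref{lem-damped}. Otherwise it is a single point of $\mathcal E$. In the plane, $n$ and $\ell$ determine $R$, so $R$ and $x-\bar x$ converge. If $\nu(n_0)=0$, Lemma \ref{lem-damped} applies from $t=0$, and $\rho$, $\dot n$ and $\dot\ell$ decay exponentially.
\QEDA

\noindent\textbf{\textit{Proof of Theorem \ref{theo-sharp}:}}
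Apply Lemma \ref{lem-damped} on the whole sphere and put $M=2C_1/\kappa$. Suppose first that $H\ge ML$ for all time. Then $\dot H\le-\kappa H/2$. Since $z^c\to0$,
\[
\|z^c(t)\|\le C_1\int_t^\infty L\le CH(t).
\]
Hence $L\le CH^2$, and the first inequality now gives $|z^c(0)|\le C|z(0)|^2$. The solutions in the statement therefore enter the region $\{H<ML\}$.

Where $H\le ML$ we have $|\sigma|\le C(H+L)\le CL$, so $|\dot L|\le CL^2$ by \eqref{energy}. On the boundary $H=ML>0$,
\[
\ddt(H-ML)\le-C_1L+CL^2<0 .
\]
So the region is forward invariant. In it $\ddt(1/L)\le C$, which proves the lower bound.

If $\nu\equiv0$, then $|y|+|\bar w|\le CH\le C\rho^2$ in this region. Thus $\mathbf r=x-\bar x$ satisfies $|\dot{\mathbf r}|\ge c\rho$ and $|\ddot{\mathbf r}|\le C\rho^2$. Theorem \ref{theo-main}, whose constants are now uniform in the heading, gives $\rho(t+s)\le C\rho(t)$ for $s\ge0$. Therefore
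\[
|\mathbf r(t+s)-\mathbf r(t)|\ge c\rho(t)s-C\rho(t)^2s^2 .
\]
For $s=c/(2C\rho(t))$ the right-hand side is a positive constant, so $\mathbf r$ has no limit.
\QEDA

\begin{remark}
In this slow regime the bound $\dot n=O(\rho^2)$ is not integrable in time, so it does not keep the heading near $n_0$. This is why \hyp{5b} and \hyp{5c} concern all headings.
\end{remark}

\section{Examples and an unstable flock}

\subsection*{A flock for which (H5) always fails}

Let $U(r)=r^2-\log r$, and let $\hx$ be the square of side $\sqrt{3/8}$ with sides parallel to the axes. If $e$ is the unit vector joining two particles, the Hessian of $W$ is $-\frac23I+\frac{16}3ee^T$ for a side and $\frac23I+\frac83ee^T$ for a diagonal. Direct substitution gives \hyp1 and shows that
\[
\hx,\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}\hx,\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}\hx,\qquad(1,-1,1,-1)\otimes b\quad(b\in\rr^2)
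\]
are eigenvectors of $K$ with eigenvalues $16$, $\frac{32}3$, $\frac{16}3$ and $8$. They span $\cR^\perp$, so \hyp1--\hyp4 hold and $\nu\equiv1$. The theorem of \cite{CHM} applies to no heading of this flock. Theorems \ref{theo-main} and \ref{theo-sharp} show that the family is asymptotically stable with exact rate $t^{-1/2}$.

\subsection*{Flocks in three and more dimensions}

Suppose that $\hx$ satisfies \hyp4, that its distances $r_{ij}$ are positive and distinct, and that no three of its points form a right angle. We may then choose $U$ with $U'(r_{ij})=0$ and arbitrary $k_{ij}=U''(r_{ij})>0$. This gives
\[
K=\sum_{i<j}k_{ij}\,a_{ij}a_{ij}^T,\qquad \scal{a_{ij}}{h}=\frac{(\hx_i-\hx_j)\cdot(h_i-h_j)}{r_{ij}} .
\]
The $a_{ij}$ span $\cR^\perp$, so \hyp1--\hyp3 hold.

\begin{Lemma}\label{lem-generic}
For an open dense set of stiffnesses $k=(k_{ij})$, we have $\nu\equiv0$.
\end{Lemma}
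\proof
Openness follows from compactness. For density, take any open set of $k$ and shrink it so that the eigenvalues of $K$ have constant multiplicities. Let $\lambda>0$ be one of them, with spectral projection $P$. Then $Pa_{ij}a_{ij}^TP=(\partial\lambda/\partial k_{ij})P$, and $Pa_{ij}\ne0$ for some pair. Hence $\lambda$ is simple. Its unit eigenvector $h$ satisfies
\[
\partial h/\partial k_{ij}=-\scal{a_{ij}}{h}\,Ga_{ij},
\]
where $G=(K-\lambda)^{-1}$ on $h^\perp\cap\cR^\perp$ and $Gh=0$.

Shrink the set again, so that each $\scal{a_{ij}}{h}$ vanishes either nowhere or identically. Call the pairs of the first kind active, and let $Y$ be the span of their vectors $a_{ij}$. Then $h=\lambda^{-1}Kh\in Y$. The space $Y'=\rr h+GY$ has the same dimension as $Y$. By the formula for $\partial h/\partial k_{ij}$, it is orthogonal to the inactive $a_{ij}$, so $KY'\subset Y$. Also $(K-\lambda)Y'\subset Y$, and therefore $Y'=Y$.

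Active vectors are thus orthogonal to inactive ones. Since there are no right angles, pairs sharing a particle have non-orthogonal vectors, so all pairs are active. Hence $k\mapsto h$ is a submersion into the unit sphere of $\cR^\perp$. The $h$ whose entries fail to span $\rr^d$ form an algebraic subset of this sphere. It misses $\hx/|\hx|$, so it is nowhere dense, and we can avoid it by shrinking the set once more. Repeating this for each eigenvalue proves the lemma.
\QEDA

For $d=3$, the condition on principal axes holds whenever the points lie on no quadric. Lemma \ref{lem-generic} then provides flocks satisfying \hyp{5b}.

For any $d\ge3$ and $\nu\equiv0$, condition \hyp{5c} reads $|Q^1|^2<8|Q^2|^2$, where $Q_i=|A\hx_i|^2$ and $A\ne0$ is skew with $An=0$. If $\hx$ is centrally symmetric and lies on no quadric, then $Q^1=0$ and $Q^2\ne0$. By compactness the inequality persists for nearby configurations, and Lemma \ref{lem-generic} applies to a dense set of these. So \hyp{5c} has examples in every dimension $d\ge3$.

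\subsection*{Proof of Theorem \ref{theo-unstable}}

The flock consists of three interlaced triangles, which oscillate across the direction of travel. A cubic term in the potential lets a wave running through the three triangles draw energy from the self-propulsion.

\smallskip
\underline{Step 1: the configuration.} Choose non-degenerate triangles $\sT_a$, $a\in\mathbb Z/3$, each with centroid $0$ and with one side parallel to $e_2$. We require that the nine ordinates be distinct, that the 36 distances be distinct, and that no two triangles lie on a common conic.

Each requirement excludes a proper algebraic subset of the nine-dimensional space of such triples. For the first two this is immediate. For the third, suppose that a quadratic polynomial with homogeneous parts $\chi_0,\chi_1,\chi_2$ vanishes on $\sT$ and on $2\sT$. Then $\chi_2=\frac12\chi_0$ and $\chi_1=-\frac32\chi_0$ at the vertices of $\sT$. Summing over the vertices gives $\chi_0=0$, and then $\chi_1=\chi_2=0$.

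We use a special case of a theorem of Bolker and Roth \cite{BR}: a displacement of two of our triangles that preserves the nine distances between them to first order is an infinitesimal rigid motion. To see this, write it as $Bx+b$ on one triangle and $B'x'+b'$ on the other. Taking differences in both $x$ and $x'$ in
\[
(Bx+b-B'x'-b')\cdot(x-x')=0
\]
gives $B'=-B^T$. Then $x\cdot Bx+(b-b')\cdot x$ is constant on the six points. As they lie on no conic, $B=B'$ is skew and $b=b'$.

\smallskip
\underline{Step 2: the potential.} Let $\Theta$ be the orthogonal projection of $\rr^9$ onto the complement of $1_9$, $e_1\cdot\hx$ and $e_2\cdot\hx$. It serves as a stress matrix in the sense of Connelly \cite{Con}. Write $x_{ij}=x_i-x_j$ and $s_{ij}=|x_{ij}|^2-|\hx_{ij}|^2$, and put
\[
E(x)=\frac12\sum_{i,j}\Theta_{ij}\,x_i\cdot x_j+\sum_{\text{sides}}s_{ij}^2+\sum_{\text{other pairs}}\big(\tau_{ij}s_{ij}^3+\tau'_{ij}s_{ij}^4\big).
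\]
The first term equals $-\frac12\sum_{i<j}\Theta_{ij}|x_{ij}|^2$. Because the distances are distinct, $E$ agrees near $\hx$ with the energy of a single smooth radial potential.

Clearly \hyp1 and \hyp4 hold, and $K\ge0$. An element of $\ker K$ is an affine function of $\hx_i$ that stretches no side, so it lies in $\cR$. This gives \hyp2 and \hyp3.

Identify $\eta\in\rr^3$ with the vector of $\rr^9$ equal to $\eta_a$ on $\sT_a$, and let $\rr^3_0$ be the vectors with zero sum. The triangles share their centroid, so $K(\eta\otimes b)=\eta\otimes b$ for $\eta\in\rr_0^3$ and $b\in\rr^2$. Hence $\nu\ge2$ everywhere.

Conversely, let $h=\phi\otimes e_2$ be an eigenvector of $K$. At an endpoint of a vertical side, only the adjacent oblique side contributes to $e_1\cdot Kh$. That side is therefore not stretched, and $\phi$ is constant on each triangle. So $\nu(e_1)=2$, and $\nu=2$ near $n_0=e_1$ by Lemma \ref{lem-spec}.

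Let $(\sJ\eta)_a=(\eta_{a+1}-\eta_{a-1})/\sqrt3$. This operator is skew, vanishes on constants, and satisfies $\sJ^2=-I$ on $\rr^3_0$. Products of vectors in $\rr^3$ will be taken entrywise. Denote the cubic and quartic Taylor terms of $E$ at $\hx$ by $E_3$ and $E_4$. For any displacement $h$,
\[
DE_3(\eta\otimes e_2)h=72\sum_a(\sJ\eta)_a^2\sum_{i\in\sT_{a+1},\,j\in\sT_{a-1}}\tau_{ij}(e_2\cdot\hx_{ij})^2\,\hx_{ij}\cdot h_{ij}.
\]
Let $\xi_a(h)$ be the mean of $e_1\cdot h_i$ over $\sT_a$. The functional $(\sJ\xi(h))_a$ vanishes on rigid motions. By Step 1, it is a linear combination of the nine functionals $\hx_{ij}\cdot h_{ij}$ in the inner sum. Since $e_2\cdot\hx_{ij}\ne0$, we can choose $\tau$ so that
\begin{equation}\label{cubic}
DE_3(\eta\otimes e_2)h=3\scal{(\sJ\eta)^2}{\sJ\xi(h)}\qquad\text{for all }\eta,h .
\end{equation}
The term $E_4(\eta\otimes e_2)$ is a linear combination of the $(\sJ\eta)_a^4$, and we choose $\tau'$ so that it vanishes.

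\smallskip
\underline{Step 3: the centre manifold.} Let $\delta$ be the angle from $e_1$ to $n$, and write $z^c=(\eta\otimes n^\perp,p\otimes n^\perp)$ with $\eta,p\in\rr^3_0$. For small $\delta$, the centre subspace of \eqref{reduced} at the equilibrium $(\delta,0)$ is the sum of the $\delta$-axis and $X_n^c$.

The centre manifold theorem \cite{Van} provides a locally invariant $C^6$ graph $z-z^c=\Psi(\delta,z^c)$. It is tangent to the centre subspace at the origin and contains all nearby equilibria. At each of them its tangent space is invariant under the linearization and close to the centre subspace, hence equal to it. So $\Psi=O(|z^c|^2)$, and on this manifold
\[
\sigma,\quad\dot\delta,\quad\dot\eta-p,\quad\dot p+\eta\qquad\text{are }O(|z^c|^2).
\]

Let $\Delta$ denote the increment over a time $2\pi$. We claim that
\begin{equation}\label{increments}
|\Delta z|+|\Delta\delta|\le C|z^c|^3 .
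\end{equation}
In Duhamel's formula for $(\eta,p)$, the quadratic part of the integrand changes sign under $t\mapsto t+\pi$, so it integrates to zero. This bounds $\Delta z$.

To bound $\Delta\delta$, put $\chi=n(0)^\perp\cdot\hx$. The scalar angular momentum $j=\sum_i(\hx_i+y_i)\times w_i$ is a function of $z$, and as in \eqref{torque} it satisfies $\ddt j=\alpha\scal\sigma\chi+O(|z^c|^3)$. Hence $\int_0^{2\pi}\scal\sigma\chi=O(|z^c|^3)$. Moreover $\scal q\chi=O(|z^c|^3)$, because $q$ is constant on each triangle to leading order. Thus $\int_0^{2\pi}\scal u\chi=O(|z^c|^3)$. Pairing \eqref{kinematic} with $\chi$ gives $|\chi|^2\Delta\delta=O(|z^c|^3)$, which proves \eqref{increments}.

\smallskip
\underline{Step 4: an increasing quantity.} Let $\Lambda=\frac13\scal{p}{\sJ\eta}$. By \eqref{increments}, $\Delta\Lambda$ is a quartic form in the initial value of $(\eta,p)$, depending continuously on $\delta$, plus $O(|z^c|^5)$. We compute this form at $\delta=0$.

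Start on the centre manifold with $\bar x=0$, $R=I$, $n=e_1$, and $z^c$ equal to $\eps$ times a fixed vector. On $[0,2\pi]$, expand
\[
x=\hx+te_1+\eps\,\eta\otimes e_2+\eps^2x^{(2)}+\eps^3x^{(3)}+O(\eps^4).
\]
In the rest of this step, $\eta$ and $p=\dot\eta$ denote the leading-order terms. They have the form
\begin{gather*}
\eta=r_+\sin\theta^++r_-\sin\theta^-,\qquad\theta^\pm_a=t+\varphi_\pm\pm2\pi a/3,\\
p=r_+\cos\theta^++r_-\cos\theta^-,\qquad \sJ\eta=r_+\cos\theta^+-r_-\cos\theta^- .
\end{gather*}

By \eqref{cubic}, the equation for $x^{(2)}$ is solved by $\xi\otimes e_1$ whenever $\xi(t)\in\rr^3$ satisfies
\begin{equation}\label{second}
\ddot\xi+\xi-\bar\xi=-\alpha\Sigma+\sJ\big((\sJ\eta)^2\big),\qquad\Sigma=2\dot\xi+p^2 .
\end{equation}
We solve \eqref{second} one harmonic at a time. The constant part of $p^2$ produces a uniform drift of $\bar\xi$ and contributes nothing to $\Sigma$ or $\sJ\xi$. The harmonic $\theta^++\theta^-$ does not depend on $a$. It produces a periodic term in $\bar\xi$ and in $\Sigma$, and nothing in $\sJ\xi$.

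The operator $\sJ$ acts as $\mp i$ on $e^{2i\theta^\pm}$, and as $-i$ on $e^{i(\theta^+-\theta^-)}$. For the harmonics $2\theta^\pm$, write $(\xi,\Sigma)=\frac12r_\pm^2\re\big((\zeta_\pm,\mu_\pm)e^{2i\theta^\pm}\big)$. Then \eqref{second} becomes $-3\zeta_\pm=-\alpha\mu_\pm\mp i$ and $\mu_\pm=4i\zeta_\pm+1$. Therefore
\[
\mu_+=-\frac{3+4i\alpha}{16\alpha^2+9},\qquad\mu_-=-7\mu_+,\qquad \sJ\xi=\pm\frac{r_\pm^2}8\re\big((1-\mu_\pm)e^{2i\theta^\pm}\big).
\]
The harmonic $\psi=\theta^+-\theta^-$ does not depend on time, and it gives
\[
\xi=-r_+r_-(\alpha\cos\psi+\sin\psi),\qquad\sJ\xi=r_+r_-(\cos\psi-\alpha\sin\psi).
\]

Let $\xi$ be the sum of these terms, normalized by $\bar\xi(0)=0$. We check that $x^{(2)}=\xi\otimes e_1$. Since $R=I+O(\eps^2)$ and $\ell=e_1+O(\eps^3)$, the second-order term of $z$ is $(\Pi x^{(2)},\dot x^{(2)})$. Its difference from $((\xi-\bar\xi)\otimes e_1,\dot\xi\otimes e_1)$ solves $\dot z=F_{e_1}z$ and starts in $X^s_{e_1}$. By \eqref{increments}, this difference returns to its initial value at time $2\pi$. It is therefore zero, by Lemma \ref{lem-spec}.

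Next project the third-order equation onto $\rr_0^3\otimes e_2$. By \eqref{cubic} and the choice of $\tau'$, the component $\eta^{(3)}$ of $x^{(3)}$ satisfies
\[
\ddot\eta^{(3)}+\eta^{(3)}=-\alpha\Sigma p+2\sJ(\sJ\xi\;\sJ\eta)\qquad\text{modulo }\rr1_3 .
\]
The coordinates of $z^c$ are the means of $\ell^\perp\cdot(x_i-\bar x)$ and $\ell^\perp\cdot(v_i-\bar v)$ over the triangles. Up to $O(\eps^4)$, they equal $\eps\eta+\eps^3\eta^{(3)}$ and its time derivative. Writing $\mathbb M$ for the mean over $a$ and over $t\in[0,2\pi]$, we obtain
\[
\Delta\Lambda=2\pi\eps^4\,\mathbb M\big(-\alpha\Sigma\,p\,\sJ\eta+2\eta\,\sJ\eta\,\sJ\xi\big)+O(\eps^5).
\]
Here
\begin{align*}
p\,\sJ\eta&=\tfrac12r_+^2(1+\cos2\theta^+)-\tfrac12r_-^2(1+\cos2\theta^-),\\
\eta\,\sJ\eta&=\tfrac12r_+^2\sin2\theta^+-\tfrac12r_-^2\sin2\theta^--r_+r_-\sin\psi .
\end{align*}
Different harmonics are orthogonal for $\mathbb M$. The harmonics $2\theta^\pm$ contribute $\frac18r_\pm^4(\mp\alpha\re\mu_\pm+\frac12\im\mu_\pm)$, and $\psi$ contributes $\alpha r_+^2r_-^2$. Hence
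\[
\Delta\Lambda=2\pi\alpha\,\eps^4\left(\frac{r_+^4+35r_-^4}{8(16\alpha^2+9)}+r_+^2r_-^2\right)+O(\eps^5).
\]
This quartic form is positive definite. So there is $r_0>0$ such that, on the centre manifold,
\begin{equation}\label{chetaev}
\Delta\Lambda\ge c|z^c|^4\qquad\text{whenever }|\delta|,|z^c|\le r_0 .
\end{equation}

\smallskip
\underline{Step 5: escape.} We finish with Chetaev's argument. Start on the centre manifold with $\delta=0$, $\Lambda>0$ and $z^c$ arbitrarily small. Since $\Lambda\le C|z^c|^2$, estimates \eqref{increments} and \eqref{chetaev} give
\[
\Delta\sqrt\Lambda\ge c|z^c|^3\ge c'|\Delta\delta| .
\]
Summing over periods, $|\delta|\le C\sqrt\Lambda\le C'|z^c|$ for as long as \eqref{chetaev} applies. Fix $r_1$ much smaller than $r_0$. Then \eqref{chetaev} applies until $|z^c|$ exceeds $r_1$. Until that time, $\Lambda$ is bounded and grows by at least $c\Lambda(0)^2$ in each period. Hence $|z^c|$ exceeds $r_1$ in finite time, and then $D\ge cr_1$.
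\QEDA

\section{Conclusions}

Linear damping of every mode is not needed for the stability of a family of flocks. One undamped vibration in the plane, or the spin of a non-degenerate flock in space, is dissipated by the nonlinear part of the friction. The cost is the slow rate $t^{-1/2}$ and, in space, the loss of convergence to an individual flock.

With two undamped vibrations, a stable equilibrium of the first-order model can produce an unstable flock, so some hypothesis beyond \hyp1--\hyp4 is necessary. The potential in our example was designed for the purpose, and we do not know whether Morse-type potentials show the same instability. We have not shown that \hyp{5b} or \hyp{5c} is necessary, and our constants depend on $N$. Stability uniformly in the number of particles is not addressed here.

\end{document}
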